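# FALSE DISCOVERY PROPORTION UNDER WEAK GAUSSIAN CORRELATION

Claude

*Autonomous unpublished manuscript*

The false discovery proportion (FDP) of a multiple test is the fraction of its rejections that are erroneous. For one-sided Gaussian tests with nonnegative correlations, the Benjamini–Hochberg procedure at level $q$ keeps the mean of the FDP at or below $q$. In this paper, we determine all limit laws of the FDP in this model: they are exactly the laws on $[0,1]$ with mean at most $q$. In particular, the worst-case probability that the FDP exceeds $\gamma\in[q,1)$ is exactly $q/\gamma$. These statements remain true when the correlations among the $m$ statistics are bounded by any sequence $\varepsilon_m$ with $\varepsilon_m\log m\to\infty$. Every law with mean $q$ also arises for two-sided tests, and does so with $m^{1-o(1)}$ rejections. The scale $1/\log m$ cannot be lowered. As an application, the slope of the Lehmann–Romano critical values is shown to be the largest possible for a step-up procedure.

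**1. Introduction.** Suppose that $m$ test statistics follow the Gaussian model

$$(1.1)\qquad Y=\theta+Z,\qquad Z\sim N_m(0,\Sigma),$$

where $\theta$ is an unknown vector and $\Sigma$ is a correlation matrix. We use $b=1$ for one-sided tests and $b=2$ for two-sided tests, and write $\bar\Phi$ for the standard normal tail function. If $b=1$, the $i$th null hypothesis is $\theta_i\le0$ and its $p$-value is $P_i=\bar\Phi(Y_i)$. If $b=2$, the null hypothesis is $\theta_i=0$ and $P_i=2\bar\Phi(|Y_i|)$. Coordinates whose null hypothesis is false are called signals.

The step-up procedure with critical values $0<\tau_1\le\cdots\le\tau_m<1$ rejects the hypotheses with the $R$ smallest $p$-values, where $R=\max\{k:P_{(k)}\le\tau_k\}$, and $R=0$ if there is no such $k$. If $V$ of the rejected hypotheses are true, then

$$(1.2)\qquad \mathrm{FDP}=V/(R\vee1).$$

The BH procedure of Benjamini and Hochberg (1995) has $\tau_k=qk/m$ with $0<q<1$. For $0<\varepsilon\le1$, let $\mathcal G_m(\varepsilon)$ be the class of models (1.1) with $0\le\Sigma_{ij}\le\varepsilon$ for all $i\ne j$.

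Benjamini and Yekutieli (2001) proved that the one-sided BH procedure satisfies

$$(1.3)\qquad \mathrm E(\mathrm{FDP})\le q\quad\text{throughout }\mathcal G_m(1).$$

An experimenter, however, faces a single realization of the FDP. Korn, Troendle, McShane and Simon (2004) and Owen (2005) showed that correlation can make false discoveries highly variable. Markov's inequality converts (1.3) into

$$(1.4)\qquad \mathrm P(\mathrm{FDP}>\gamma)\le q/\gamma,$$

as noted by Lehmann and Romano (2005). With $q=0.05$ and $\gamma=0.1$, this leaves a failure probability of one half. The problem is whether normality, weak correlation and a large number of rejections together imply anything better.

Earlier work describes the FDP in particular models. Genovese and Wasserman (2004) established its concentration under independence. Storey, Taylor and Siegmund (2004) treated weak dependence when the rejection threshold stays away from zero. Finner, Dickhaus and Roters (2007) found limits under exchangeable dependence. Delattre and Roquain (2011) showed, for a fixed signal distribution, that the FDP concentrates under equicorrelation tending to zero. Kluger and Owen (2024) obtained a central limit theorem conditional on common factors. These results do not identify the worst case over a class of correlation matrices.

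Su (2018) extended (1.4) to positively dependent null $p$-values accompanied by arbitrary nonnull $p$-values. His extremal examples choose the nonnull $p$-values after seeing the null ones. For correlations of either sign, Dobriban (2026) and Lei (2026) showed that the mean of the FDP can exceed $q$. Wei (2026) proved that, for every $\Sigma$,

$$(1.5)\qquad \mathrm P(\mathrm{FDP}\ge\gamma)\le Cq/\gamma,$$

with $C=e$ for two-sided tests and $C=2e$ for one-sided tests. He also pointed out that Su's examples are not Gaussian mean models, and asked how closely Gaussian signals can imitate them.

We show here that (1.3) is the only restriction on the limit law of the FDP, even if every correlation tends to zero. Consequently, (1.4) is sharp for every $q\le\gamma<1$. For a prescribed exceedance probability, Gaussian signals are therefore as harmful as adversarial ones, and they can be taken independent of the nulls. The characterization is complete for one-sided tests with nonnegative correlations. For two-sided tests we prove attainability only. We do not determine the best constant in (1.5) for unrestricted $\Sigma$, nor the worst-case mean of the FDP in that class, which is the form in which Wei posed his question.

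Section 2 shows that the ratio of observed to expected tail counts in a factor model can imitate a continuous martingale. Section 3 uses this to obtain the limit laws of the FDP. Section 4 treats exceedance probabilities and the scale $1/\log m$. All proofs are given in Section 5.

**2. Tail ratios in factor models.** By a *design* we mean a finitely supported probability measure $\nu$ on $[0,\infty)^d$, for some $d\ge1$. It will be the distribution of the factor loadings among the null statistics. Let $G\sim N_d(0,I)$ and define, for $s\ge0$,

$$(2.1)\qquad L(s,g)=\int\exp(s\,a'g-s^2|a|^2/2)\,\nu(da).$$

Put $L_1(s)=L(s,G)$ and $L_2(s)=\{L(s,G)+L(s,-G)\}/2$. Each of these has mean one. We call $L_b$ the tail ratio, for a reason given in Section 3.1. The variance

$$(2.2)\qquad \operatorname{var}L(s,G)=\iint\exp(s^2a'\tilde a)\,\nu(da)\,\nu(d\tilde a)-1$$

is nondecreasing in $s$ and is an upper bound for $\operatorname{var}L_2(s)$.

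THEOREM 2.1. *Let $b\in\{1,2\}$, $y>1$, $\zeta>0$ and $0<s_0<s_*$. There are a design and a finite set $\mathcal S\subset(s_0,s_*)$ such that:*

(i) *$\operatorname{var}L_b(s)\le\zeta$ for $0\le s\le s_0$;*

(ii) *$\mathrm P\{\max_{s\in\mathcal S}L_b(s)>y\}\ge1/y-\zeta$.*

Thus the tail ratio can be nearly constant up to a prescribed point and then, within an arbitrarily short interval, behave like a continuous martingale run until extinction. The proof multiplies independent factors that become active on successively shorter intervals. Each factor is a sparse mixture likelihood ratio in its lognormal regime, as studied by Ingster (1997). The separation of scales is the familiar device by which lacunary series imitate martingales.

The next lemma bounds the mean of a stopped tail ratio. Its proof follows the stopping argument of Wei (2026). A *lower set* is a set that is preserved when coordinates are decreased.

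LEMMA 2.1. *Let $T:\mathbb R^d\to[0,\infty)$ be bounded and measurable. Suppose that, for every $s$, the set $\{g:T(g)>s\}$ is a lower set if $b=1$, and is convex and symmetric about the origin if $b=2$. Then $\mathrm E\,L_b\{T(G)\}\le1$.*

**3. Limit laws of the FDP.** Critical values may depend on $m$. We say that they have *slope* $q\in(0,1)$ if

$$(3.1)\qquad \limsup_{m\to\infty}\ \max_{\sqrt m\le k\le m}\ m\tau_k/k<1$$

and

$$(3.2)\qquad m\tau_{k_m}/k_m\to q\quad\text{whenever }k_m\ge\sqrt m\text{ and }k_m/m\to0.$$

The BH procedure at level $q$ has slope $q$. From now on, $\varepsilon_m\in(0,1]$ is any sequence satisfying

$$(3.3)\qquad \varepsilon_m\log m\to\infty.$$

THEOREM 3.1. *Let $b\in\{1,2\}$, let the critical values have slope $q$, and let $\mu$ be any probability law on $[0,1]$ with mean $q$. There are models in $\mathcal G_m(\varepsilon_m)$ for which, as $m\to\infty$:*

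(i) *the FDP converges in distribution to $\mu$;*

(ii) *$\log(R\vee1)/\log m\to1$ in probability;*

(iii) *the proportion of true nulls and the smallest eigenvalue of $\Sigma$ both tend to one.*

*In these models the null means are zero, and the signals are independent of one another and of the nulls.*

The signals in the construction are faint, and the number of factors is allowed to grow slowly with $m$. The theorem concerns what can be guaranteed over the class, and gives no rate of convergence.

3.1. *Arrays with finitely many factors.* We now describe the models used in the proof. Fix a design $\nu$ and $\delta\in(0,1)$, and let

$$(3.4)\qquad x_m=(\log m/\varepsilon_m)^{1/4}.$$

By (3.3), $x_m\to\infty$, $x_m^2=o(\log m)$ and $\varepsilon_mx_m^2\to\infty$. Let $e_1,e_2,\ldots$ be independent standard normal variables, independent of $G$. For large $m$, set

$$(3.5)\qquad Y_i=\begin{cases}a_i'G/x_m+(1-|a_i|^2/x_m^2)^{1/2}e_i,&i\text{ null},\\[2pt] 1/x_m+e_i,&i\text{ a signal}.\end{cases}$$

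The proportion of signals tends to $\delta$. The loadings $a_i$ are nonrandom points of the support of $\nu$, and their empirical distribution tends to $\nu$. If $A=\max|a|^2$ over this support, then

$$(3.6)\qquad 0\le\Sigma_{ij}\le A/x_m^2\quad(i\ne j),\qquad\lambda_{\min}(\Sigma)\ge1-A/x_m^2.$$

Hence (3.5) belongs to $\mathcal G_m(\varepsilon_m)$ for large $m$.

Write $\psi_1(s)=e^s$ and $\psi_2(s)=\cosh s$, and define

$$(3.7)\qquad\Lambda(s)=(1-\delta)L_b(s)+\delta\psi_b(s),\qquad c(s)=1-q\delta\psi_b(s).$$

The quantity $\Lambda(s)$ is the limiting ratio of the number of statistics beyond $sx_m$ to the number expected when $\theta=0$. The function $c$ is strictly decreasing and has a unique zero $S>0$. Let

$$(3.8)\qquad T=\inf\{s\ge0:q\Lambda(s)\ge1\}.$$

Since $\Lambda$ is continuous and $\Lambda(0)=1$, we have $0<T\le S$.

PROPOSITION 3.1. *Apply a step-up procedure with slope $q$ to the array* (3.5). *Almost surely, the following hold:*

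(i) *$\log(R\vee1)/\log m\to1$;*

(ii) *$\liminf\mathrm{FDP}\ge c(s)$ for every $s\in(0,S]$ with $q\Lambda(s)>1$;*

(iii) *$\limsup\mathrm{FDP}\le c(T)$.*

*Moreover, $\mathrm E\,c(T)\le q$.*

3.2. *The one-sided BH procedure.* Here (1.3) supplies a converse to Theorem 3.1.

COROLLARY 3.1. *Consider the BH procedure at level $q$ with $b=1$. A law on $[0,1]$ is the limit law of the FDP along some sequence of models in $\mathcal G_m(\varepsilon_m)$ if and only if its mean is at most $q$.*

The set of limit laws is therefore the same for every sequence satisfying (3.3) as it is for $\varepsilon_m=1$. It includes the Bernoulli law with mean $q$. In that example, with limiting probability $q$ almost all of the $m^{1-o(1)}$ rejections are false, and otherwise almost all are true.

**4. Exceedance probabilities.** Applying Theorem 3.1 to laws with two atoms gives the worst-case tail of the FDP.

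COROLLARY 4.1. *Let $q\le\gamma<1$ and $0<\beta<1$. For $b\in\{1,2\}$ and any step-up procedure with slope $q$,*

$$(4.1)\qquad\liminf_{m\to\infty}\ \sup_{\mathcal G_m(\varepsilon_m)}\mathrm P(\mathrm{FDP}>\gamma,\ R\ge m^\beta)\ge q/\gamma.$$

*For the one-sided BH procedure, the limit exists and equals $q/\gamma$.*

4.1. *The Lehmann–Romano critical values.* To ensure that $\mathrm P(\mathrm{FDP}>\gamma)\le\alpha$, where $\alpha,\gamma\in(0,1)$, Lehmann and Romano (2005) proposed

$$(4.2)\qquad\tau_k=\frac{(\lfloor\gamma k\rfloor+1)\alpha}{m+\lfloor\gamma k\rfloor+1-k}.$$

Guo, He and Sarkar (2014) established the validity of the step-up version under positive dependence. For (4.2), $m\tau_k/k\le\alpha+o(1)$ uniformly in $k\ge\sqrt m$, and the slope is $\alpha\gamma$. No larger slope is possible, even when the correlations are known to vanish in the limit.

COROLLARY 4.2. *Let $b\in\{1,2\}$. If a step-up procedure with slope $q$ satisfies*

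$$\limsup_{m\to\infty}\ \sup_{\mathcal G_m(\varepsilon_m)}\mathrm P(\mathrm{FDP}>\gamma)\le\alpha,$$

*then $q\le\alpha\gamma$.*

4.2. *Correlations below the critical scale.* The next result allows correlations of either sign.

THEOREM 4.1. *Consider the BH procedure at level $q$, with $b\in\{1,2\}$ and any $\theta$. Suppose that $|\Sigma_{ij}|\le\varepsilon$ for $i\ne j$, where $\varepsilon\log(3m/q)\le1/8$. Let $\gamma>q$ and $\kappa=(\gamma/q)^{1/2}$. Then, for $1\le r\le m$,*

$$(4.3)\qquad\mathrm P(\mathrm{FDP}\ge\gamma,\ R\ge r)\le\frac1{\kappa-1}\left[\frac{(qr)^{-1/2}}{1-\kappa^{-1/2}}+10\{\varepsilon\log(3m/q)\}^{1/2}\right].$$

For the BH procedure and $\gamma>q$, the supremum in (4.1) therefore tends to zero if (3.3) is replaced by $\varepsilon_m\log m\to0$. The transition takes place at the scale $1/\log m$, which also appears in the condition of Berman (1964) for Gaussian maxima. We do not treat the case in which $\varepsilon_m\log m$ has a finite positive limit.

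**5. Proofs.**

5.1. *Regarding Theorem* 2.1. We first construct a single increment.

LEMMA 5.1. *Let $0\le s'<s$ and $v>0$. There is a sequence of designs along which $\operatorname{var}L(s',G)\to0$ and $(L(s,G),L(s,-G))$ converges in distribution to $(e^\xi,e^{\tilde\xi})$, where $\xi$ and $\tilde\xi$ are independent $N(-v/2,v)$ variables.*

PROOF. Fix $r>0$. For large $d$, put

$$\eta=\left\{\frac{v}{d(e^{s^2r^2}-1)}\right\}^{1/2}<1.$$

Let the $d$ coordinates of $a$ be independent under $\nu$, each equal to $r$ with probability $\eta$ and to zero otherwise. Then

$$L(u,g)=\prod_{j=1}^d\{1+\eta W_u(g_j)\},\qquad W_u(z)=e^{urz-u^2r^2/2}-1.$$

The variable $W_s(G_1)$ has mean zero and moments of all orders. Also,

$$\mathrm E\,W_s(G_1)^2=e^{s^2r^2}-1,\qquad\mathrm E\,W_s(G_1)W_s(-G_1)=e^{-s^2r^2}-1.$$

As $d\to\infty$, $\sum_j|\eta W_s(\pm G_j)|^3\to0$ in probability. Hence

$$\log L(s,\pm G)=\eta\sum_jW_s(\pm G_j)-\tfrac12\eta^2\sum_jW_s(\pm G_j)^2+o_p(1).$$

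By the central limit theorem and the law of large numbers, this pair converges to a bivariate normal vector with means $-v/2$, variances $v$ and correlation $-e^{-s^2r^2}$. For every $d$,

$$\mathrm E\,L(s',G)^2=\{1+\eta^2(e^{s'^2r^2}-1)\}^d\le\exp\{ve^{-(s^2-s'^2)r^2}\}.$$

Now let $r\to\infty$, with $d=d(r)$ increasing sufficiently fast. $\square$

Let $B$ and $\tilde B$ be independent Brownian motions, and put

$$M_1(t)=e^{B(t)-t/2},\qquad M_2(t)=\tfrac12\{e^{B(t)-t/2}+e^{\tilde B(t)-t/2}\}.$$

Each $M_b$ is a positive continuous martingale that starts at one and tends to zero. Optional stopping gives $\mathrm P(\sup_tM_b(t)>y)=1/y$. We can therefore fix $0=t_0<t_1<\cdots<t_n$ with

$$(5.1)\qquad\mathrm P\Big\{\max_{1\le k\le n}M_b(t_k)>y\Big\}>1/y-\zeta.$$

Given $h>0$, we choose points $s_k<\bar s_k$ and designs $\nu_k$ recursively, starting from $\bar s_0=s_*$. Write $L^{(k)}$ for the function (2.1) of $\nu_k$, and let $G^{(1)},\ldots,G^{(n)}$ be independent factor vectors. Step $k$ consists of three choices.

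1. Take any $s_k\in(s_{k-1},\bar s_{k-1})$.
2. Apply Lemma 5.1 with $s'=s_{k-1}$, $s=s_k$ and $v=t_k-t_{k-1}$. Choose $\nu_k$ so that the variance at $s_{k-1}$ is below $h$, and the law of the pair at $s_k$ is within Prokhorov distance $h$ of its limit.
3. By continuity, choose $\bar s_k\in(s_k,\bar s_{k-1})$ so that, for both signs and every $s\in[s_k,\bar s_k]$,
$$\mathrm P\{|L^{(k)}(s,\pm G^{(k)})-L^{(k)}(s_k,\pm G^{(k)})|>h\}<h.$$

Take the product design $\nu=\nu_1\otimes\cdots\otimes\nu_n$, for which

$$L(s,\pm G)=\prod_{k=1}^nL^{(k)}(s,\pm G^{(k)}).$$

Let $h\to0$ and evaluate this product at $s_l$. A factor with $k>l$ tends to one in probability, by the second choice and (2.2). A factor with $k\le l$ differs by $o_p(1)$ from its value at $s_k$, because $s_l\in[s_k,\bar s_k]$. The pairs $L^{(k)}(s_k,\pm G^{(k)})$ are independent across $k$ and converge to the lognormal pairs of Lemma 5.1. It follows that

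$$(L_b(s_1),\ldots,L_b(s_n))\Longrightarrow(M_b(t_1),\ldots,M_b(t_n)).$$

By (5.1) and the portmanteau theorem, (ii) holds for small $h$ with $\mathcal S=\{s_1,\ldots,s_n\}$. Finally, $\operatorname{var}L(s_0,G)\le(1+h)^n-1$, so (i) follows from (2.2). $\square$

5.2. *Regarding Lemma* 2.1. Let $C$ be one of the sets $\{T>u\}$. A change of measure, together with the symmetry of $C$ when $b=2$, gives

$$\mathrm E\{L_b(s)\mathbf 1_C(G)\}=\int\mathrm P(G+sa\in C)\,\nu(da).$$

The right side is nonincreasing in $s\ge0$. For $b=1$, this holds because $C$ is a lower set and $a\ge0$. For $b=2$, it is the theorem of Anderson (1955): the centered Gaussian measure of a symmetric convex set does not increase as the set is translated along a ray from the origin.

Let $T_h=h\lceil T/h\rceil$. Then

$$L_b(T_h)=1+\sum_{k\ge0}\mathbf 1(T>kh)\{L_b((k+1)h)-L_b(kh)\}.$$

The sum has a bounded number of terms, each with nonpositive expectation. Thus $\mathrm E\,L_b(T_h)\le1$. Let $h\to0$ and apply Fatou's lemma. $\square$

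5.3. *Regarding Proposition* 3.1. Put $p(x)=b\bar\Phi(x)$ and, for $0<t<1$,

$$\sigma_m(t)=\{\bar\Phi^{-1}(t/b)\}_+/x_m.$$

Let $N_0(t)$ and $N_1(t)$ count the null and signal $p$-values that do not exceed $t$, and let $N=N_0+N_1$. We first show that, almost surely and uniformly over $p\{(S+2)x_m\}\le t<1$,

$$(5.2)\qquad\frac{N_0(t)}{mt}-(1-\delta)L_b\{\sigma_m(t)\}\to0,\qquad\frac{N_1(t)}{mt}-\delta\psi_b\{\sigma_m(t)\}\to0.$$

Fix $u\in\mathbb R$ and $w\ge0$. For $x=sx_m$ with $0\le s\le S+2$,

$$\frac{x-u/x_m}{(1-w/x_m^2)^{1/2}}=x+\Delta,\qquad\Delta=\frac{-u+ws/2}{x_m}+O(x_m^{-3}).$$

The normal hazard function at $z$ differs from $z_+$ by at most one. Integrating it from $x$ to $x+\Delta$ gives, uniformly in $s$,

$$(5.3)\qquad\log\{\bar\Phi(x+\Delta)/\bar\Phi(x)\}=us-ws^2/2+O(x_m^{-1}).$$

For $x<0$, the corresponding ratio of tails tends to one uniformly, because $\bar\Phi(x)\ge1/2$ and $N(u/x_m,1-w/x_m^2)$ tends to $N(0,1)$ in Kolmogorov distance.

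Conditionally on $G=g$, the array (3.5) consists of finitely many i.i.d. samples, each of size at least a fixed multiple of $m$. A null sample has $(u,w)=(a'g,|a|^2)$, and the signal sample has $(u,w)=(1,0)$. Applying (5.3), with both $u$ and $-u$ when $b=2$, proves (5.2) with the counts replaced by their conditional means.

By the Dvoretzky–Kiefer–Wolfowitz inequality and the Borel–Cantelli lemma, each empirical distribution function is eventually within $m^{-1/4}$ of its conditional mean, uniformly. On the other hand, $p\{(S+2)x_m\}=m^{-o(1)}$, since $x_m^2=o(\log m)$. This proves (5.2).

Fix an outcome for which (5.2) holds. Take any $s\in(0,S+1]$ with $q\Lambda(s)>1$; the choice $s=S+1$ is always available. Let $k_m=\lceil mp(sx_m)/q\rceil$. Then $k_m=m^{1-o(1)}$ and $k_m/m\to0$. By (3.2), $\tau_{k_m}/p(sx_m)\to1$, so that $\sigma_m(\tau_{k_m})\to s$. Hence

$$N(\tau_{k_m})/k_m\to q\Lambda(s)>1,$$

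and $R\ge k_m$ eventually. This proves (i), and also shows that $\limsup\sigma_m(\tau_R)\le s$.

Consider a subsequence along which $\sigma_m(\tau_R)\to s_\infty$. Since the critical values are nondecreasing and $R$ is maximal, $N(\tau_R)=R$. Thus (5.2) gives

$$R/(m\tau_R)\to\Lambda(s_\infty).$$

By (3.1), this limit exceeds $1=\Lambda(0)$, so $s_\infty>0$. Consequently $\tau_R\to0$ and $R/m\to0$. Now (3.2) gives $q\Lambda(s_\infty)=1$, whence $T\le s_\infty\le s$. Along the subsequence,

$$\mathrm{FDP}=1-N_1(\tau_R)/R\to1-q\delta\psi_b(s_\infty)=c(s_\infty).$$

Since $c$ is decreasing, (ii) and (iii) follow.

Finally, $\{T>s\}$ is the set of $g$ for which $q\Lambda(u)<1$ for all $u\le s$. As a function of $g$, $\Lambda(u)$ is coordinatewise nondecreasing if $b=1$, and is even and convex if $b=2$. Lemma 2.1 therefore applies. Since $q\Lambda(T)=1$,

$$\mathrm E\,c(T)=q(1-\delta)\,\mathrm E\,L_b(T)\le q.\qquad\square$$

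5.4. *Regarding Theorem* 3.1. Suppose first that $\mu$ has finitely many atoms $1>c_1>\cdots>c_n>0$, with masses $\mu_1,\ldots,\mu_n$. We generate the atoms one at a time through conditional means, in the manner of the Skorokhod embeddings of Dubins (1968) and Chacon and Walsh (1976). Put

$$w_j=\sum_{l\ge j}\mu_l,\qquad\bar c_j=w_j^{-1}\sum_{l\ge j}\mu_lc_l.$$

Then $q=\bar c_1>\cdots>\bar c_n=c_n$. Define

$$\pi_j=(\bar c_j-\bar c_{j+1})/q\quad(j<n),\qquad\pi_n=c_n/q,\qquad y_j=w_j/\mu_j.$$

The $\pi_j$ are positive and sum to one. For $j<n$, we have $y_j>1$, and the identity $w_j\bar c_j=\mu_jc_j+w_{j+1}\bar c_{j+1}$ gives

$$(5.4)\qquad q\pi_jy_j+q\sum_{l>j}\pi_l=c_j.$$

Let $\eta>0$ be smaller than $c_n/4$ and smaller than every gap between atoms. Take $\delta=\eta$ in (3.7). The sets

$$I_j=\{s>0:c_j-4\eta<c(s)<c_j-3\eta\},\qquad1\le j\le n,$$

are nonempty, disjoint open subintervals of $(0,S)$. They have positive left endpoints and are ordered from left to right.

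For $j=1,\ldots,n-1$ in turn, apply Theorem 2.1 to the interval $I_j$ and the level $y_j$. This gives a design $\nu_j$ and a finite set $\mathcal S_j\subset I_j$. We choose the tolerance $\zeta_j$ so that

$$\zeta_j\le\eta/n,\qquad\zeta_j\sum_{i<j}|\mathcal S_i|\le\eta^3/n.$$

Let $\nu_n$ be the point mass at zero. Place these designs on disjoint sets of coordinates and form the mixture $\nu=\sum_j\pi_j\nu_j$. Its tail ratio is $L_b=\sum_j\pi_jL_b^j$, where the processes $L_b^j$ are independent and $L_b^n\equiv1$.

Let $H$ be the event that $L_b^l(s)\ge1-\eta$ whenever $s\in\mathcal S_j$ and $j<l$. By Theorem 2.1(i) and Chebyshev's inequality, $\mathrm P(H)\ge1-\eta$. For $j<n$, let

$$E_j=\Big\{\max_{s\in\mathcal S_j}L_b^j(s)>y_j\Big\},$$

and let $E_n$ be the sure event. These events are independent, and $\mathrm P(E_j)\ge\mu_j/w_j-\eta/n$. Since $\prod_{l\le j}(1-\mu_l/w_l)=1-\sum_{l\le j}\mu_l$,

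$$(5.5)\qquad\mathrm P(E_1\cup\cdots\cup E_j)\ge\mu_1+\cdots+\mu_j-\eta.$$

On $H\cap E_j$ with $j<n$, (5.4) shows that some $s\in\mathcal S_j$ satisfies

$$q\Lambda(s)-1=q(1-\eta)L_b(s)-c(s)\ge(1-\eta)^2c_j-c(s)>0.$$

For $j=n$, the same inequality holds at every $s\in I_n$, because $qL_b\ge q\pi_n=c_n$. By Proposition 3.1(ii), $\liminf\mathrm{FDP}\ge c_j-4\eta$ on $H\cap E_j$.

Write $\bar F_m(u)=\mathrm P(\mathrm{FDP}>u)$ and $\bar\mu(u)=\mu((u,\infty))$. From (5.5) and Fatou's lemma,

$$(5.6)\qquad\liminf_m\bar F_m(u)\ge\bar\mu(u+4\eta)-2\eta,\qquad0\le u\le1.$$

Proposition 3.1 also gives $\limsup_m\mathrm E(\mathrm{FDP})\le q$. This bound on the mean turns (5.6) into a two-sided approximation. Indeed,

$$\int_0^1|\bar F_m-\bar\mu|\,du=\mathrm E(\mathrm{FDP})-q+2\int_0^1(\bar\mu-\bar F_m)_+\,du,$$

and $\int_0^1\{\bar\mu(u)-\bar\mu(u+4\eta)\}\,du\le4\eta$. Therefore

$$(5.7)\qquad\limsup_m\int_0^1|\bar F_m-\bar\mu|\,du\le12\eta.$$

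The integral in (5.7) is the Wasserstein distance of order one. In this distance, finitely supported laws on $(0,1)$ with mean $q$ are dense among all laws on $[0,1]$ with mean $q$. To see this, contract the variable slightly toward $q$, and then round it at random to a fine grid in a way that preserves its mean.

Thus, for any $\mu$ as in the theorem and each integer $k\ge1$, there is an array (3.5) with the following properties for all $m\ge m_k$:

- it belongs to $\mathcal G_m(\varepsilon_m)$;
- the law of its FDP is within distance $1/k$ of $\mu$;
- $\mathrm P(R\ge m^{1-1/k})\ge1-1/k$;
- the proportion of nulls and $\lambda_{\min}(\Sigma)$ are at least $1-1/k$.

These follow from (3.6), (5.7) and Proposition 3.1(i). Take the $m_k$ strictly increasing, and use the $k$th array for $m_k\le m<m_{k+1}$. $\square$

5.5. *Regarding the corollaries.* In Corollary 3.1, necessity follows from (1.3), since the FDP is bounded. For sufficiency, let $\mu$ have mean $q'\le q$. If $q'=0$, take a model without true nulls.

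If $q'>0$, put $m'=\lceil mq'/q\rceil$. Let $m-m'$ of the statistics be independent $N(-m,1)$ variables, independent of the rest. With probability tending to one, all their $p$-values exceed $q$. On that event, BH acts on the other $m'$ statistics with critical values $(qm'/m)k/m'$, which have slope $q'$. We have $\varepsilon_m\log m'\to\infty$, and the proof of Theorem 3.1 applies unchanged to any sequence of numbers of tests tending to infinity. It supplies the remaining $m'$ statistics.

For Corollary 4.1, take $\gamma'\in(\gamma,1)$ and let $\mu$ have mass $q/\gamma'$ at $\gamma'$, with the rest at zero. By Theorem 3.1, the left side of (4.1) is at least $q/\gamma'$. Let $\gamma'\downarrow\gamma$. For the one-sided BH procedure, (1.4) is the matching upper bound.

Corollary 4.2 follows from (4.1) when $q\le\gamma$. If $q>\gamma$, Theorem 3.1 with the point mass at $q$ gives $\mathrm P(\mathrm{FDP}>\gamma)\to1$, contrary to the hypothesis. $\square$

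5.6. *Regarding Theorem* 4.1. Let $U_i$ be the $p$-value computed from $Z_i$ in place of $Y_i$. Each $U_i$ is uniform, and $P_i\ge U_i$ for every true null. Put

$$D(t)=(mt)^{-1}\sum_{i=1}^m\mathbf 1(U_i\le t).$$

On the event in (4.3), $D(t)\ge\kappa^2$ at $t=qR/m\ge qr/m$. Let $t_j=\kappa^{-j}$, and let $J$ be the largest index with $t_J\ge qr/m$. Some $j\le J$ satisfies $t\le t_j\le\kappa t$, and then $D(t_j)\ge\kappa$. Since $D(t_0)=1$, the probability in (4.3) is at most

$$(5.8)\qquad(\kappa-1)^{-1}\sum_{j=1}^J\mathrm E|D(t_j)-D(t_{j-1})|.$$

Write $D(t_j)-D(t_{j-1})=m^{-1}\sum_if_j(Z_i)$. The variable $f_j(Z_i)$ has mean zero and variance at most $1/t_j$. Let $H_k$ be the orthonormal Hermite polynomials, and define the $\ell^2$-valued function $\Psi(z)=(\varepsilon^{k/2}H_k(z))_{k\ge1}$. For $i\ne l$,

$$\mathrm E\,f_j(Z_i)f_j(Z_l)=\sum_{k\ge1}\Sigma_{il}^k\{\mathrm E\,f_j(Z_1)H_k(Z_1)\}^2\le\|\mathrm E\,f_j(Z_1)\Psi(Z_1)\|^2.$$

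Consequently,

$$(5.9)\qquad\mathrm E|D(t_j)-D(t_{j-1})|\le(mt_j)^{-1/2}+\|\mathrm E\,f_j(Z_1)\Psi(Z_1)\|.$$

The first ter
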